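\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cp}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\SC}{S_{\cc}}
\newcommand{\oX}{\overline{X}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Orthogonal complex structures with singular sets]
{Orthogonal complex structures on the six-sphere\\ outside a set of zero three-dimensional measure}
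\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the orthogonal complex structures on $S^6\setminus K$, where $K$ is any closed set of zero $3$-dimensional Hausdorff measure. No energy or growth condition is imposed. Apart from two finite-dimensional algebraic families, they are generalized warped products over the projective line, the plane or the disc. The exponent $3$ is optimal. We also prove, in every even dimension at least six, that the twistor graph of a structure defined outside a polar set is covered by lines or by algebraic surfaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An orthogonal complex structure (OCS) is an integrable almost complex structure that acts by isometries on the tangent spaces of a Riemannian manifold. The notion is conformally invariant, and one may ask which such structures exist on a round sphere once a small closed set $K$ has been removed. In dimension four, Salamon and Viaclovsky showed that the Hausdorff measure condition $\HH^1(K)=0$ leaves only the conformally constant ones \cite{SV}.

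In dimension six there are also the warped products $J_1(z^3)\oplus J_0$ on $\rr^4\times\cc$, each determined by a meromorphic function of $z^3$. Borisov, Salamon and Viaclovsky proved that if $K$ is \emph{finite} and $J$ has \emph{finite energy}, then $J$ is conformally a warped product with a rational function \cite[Theorem 1.2]{BSV}. Their hypotheses serve to make the graph of $J$ in the twistor space $Q^6\subset\cp^7$ algebraic, so that the classification of threefolds in \cite{BV} can be applied. Periodic structures were later classified by Khan, Yang and Zheng \cite{KYZ}, and in all dimensions by Wang, Yau and Zheng \cite{WYZ}.

In this paper we drop the energy hypothesis and assume only that $\HH^3(K)=0$. Further structures then appear. Consider the following families of round $4$-spheres $S_\lambda$ in $S^6=\cc^3\cup\{\infty\}$:
\begin{itemize}
\item \emph{elliptic}: the closures of $\{z^3=\lambda z^2\}$, for $\lambda\in\cp^1$;
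\item \emph{parabolic}: the closures of $\{z^3=\lambda\}$, for $\lambda\in\cc$;
\item \emph{hyperbolic}: the spheres $\{\lambda\}\times S^4$ in $H^2\times S^4\cong S^6\setminus S^1$, for $\lambda$ in the disc $H^2$.
\end{itemize}
Each family foliates the complement of a \emph{base locus}, which is a $2$-sphere, a point or a circle respectively. The twistor space of $S_\lambda$ is a linear $\cp^3$ in $Q^6$ that varies holomorphically with $\lambda$. A plane $\Pi_\lambda$ in it defines a conformally constant OCS on $S_\lambda$ minus one point $\sigma(\lambda)$.

\begin{definition}
An OCS is a \emph{generalized warped product} if, after a conformal transformation, its graph lies in $\bigcup_\lambda\Pi_\lambda$ for one of these three families, where the plane $\Pi_\lambda$ depends holomorphically on $\lambda$ throughout $\cp^1$, $\cc$ or $H^2$.
\end{definition}

The warped products of \cite{BSV} are the parabolic ones with $\sigma\equiv\infty$. In general, a parabolic or hyperbolic structure is given by an arbitrary holomorphic map from $\cc$ or the disc to the dual of $\cp^3$. Our main result is the following.

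\begin{theorem}\label{main}
Let $K\subset S^6$ be closed with $\HH^3(K)=0$, and let $J$ be a positively oriented OCS of class $C^1$ on $S^6\setminus K$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $J$ is a generalized warped product;
\item[(ii)] the closure of the graph of $J$ is a smooth quadric $Q^6\cap\cp^4$;
\item[(iii)] the closure of the graph of $J$ is a cone over a Veronese surface, of bidegree $(1,3)$.
\end{enumerate}
Conversely, each of these defines an OCS outside a closed set of Hausdorff dimension at most $2$. The classification fails when $K$ is a round $3$-sphere.
\end{theorem}

In particular, a singular set with $\HH^3(K)=0$ can always be reduced to one of dimension at most two. The finite energy assumption is replaced in the proof by the next theorem, which holds in all dimensions and for larger singular sets. We say that a complex submanifold $X$ of projective space is \emph{covered by lines}, or \emph{by algebraic surfaces}, if through each of its points there is a line, or a local branch of an algebraic surface, whose germ lies in $X$.

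\begin{theorem}\label{polar}
Let $n\ge3$, and let $K\subset S^{2n}$ be a closed polar set, for instance one with $\HH^{2n-2}(K)<\infty$. Then the graph of any $C^1$ OCS on $S^{2n}\setminus K$, in the spinor embedding of the twistor space, is covered by lines or by algebraic surfaces.
\end{theorem}

Theorem \ref{polar} is proved in Section \ref{sL2}. Square-integrable sections of the twisted canonical bundle $\omega_X(1)$ of the graph $X$ give harmonic spinors, and therefore vanish. On the other hand, the method of Angehrn and Siu \cite{AS} produces such sections unless $X$ contains many algebraic subvarieties.

The rest of the paper proves Theorem \ref{main}. In Section \ref{scont} we show that the graph can be continued analytically past $K$, except in the hyperbolic case. Graphs covered by algebraic surfaces are treated in Section \ref{ssurf} by a reflection principle, which reduces the problem to \cite{BV}. For graphs covered by lines we need a bound on the family of round $2$-spheres inside $K$, proved in Section \ref{ssph}, and a second $L^2$ argument, given in Section \ref{slines}. Section \ref{sfinal} completes the proof.

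\section{Background}

\subsection{The twistor space of $S^6$}
We refer to \cite{Sl} and \cite[Sections 2--4]{BSV} for this material. The graph $X$ of a $C^1$ OCS is a complex submanifold of the twistor space, transverse to the fibers. In particular $J$ is real analytic.

Let $V=\rr^{1,7}\otimes\cc$, with bilinear form $\langle\ ,\ \rangle$ that is negative on timelike vectors, and let $\SC\subset\cp(V)$ be the null quadric. Its real points form $S^6$, and two distinct real points are never orthogonal. The twistor space $Q^6$ is one of the two families of maximal isotropic subspaces $\alpha\subset V$. The projection $\pi$ sends $\alpha$ to its unique real point $x$, and $d\pi_\alpha$ is complex linear for the structure on $T_xS^6$ with $T^{0,1}=\alpha/x$.

For $p\in\SC$, the set $P_p=\{\alpha:p\in\alpha\}$ is a \emph{vertical} $\cp^3$. It is a fiber if $p$ is real. Otherwise it is the twistor space of the $4$-sphere $S_p=S^6\cap p^\perp$. The \emph{horizontal} $\cp^3$-s are the sets $\{\alpha:\dim(\alpha\cap\beta)=3\}$ with $\beta$ in the other family. They correspond to the conformally constant structures, which are warped products.

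The lines of $Q^6$ are $\ell_N=\{\alpha:N\subset\alpha\}$, where $N$ ranges over the manifold $\cL$ of isotropic $2$-planes in $V$. If $N$ contains a real point, then $\ell_N$ lies in the fiber over that point. The other $N$ form an open set $\cL^*$, and for these $\pi$ maps $\ell_N$ diffeomorphically onto the round $2$-sphere $\Sigma_N=S^6\cap N^\perp$.

By a \emph{base curve} $\Gamma\subset\SC$ we mean either the set of non-real points of a line, or one of the two discs into which a round circle divides its complexification. Up to conformal equivalence, the families $\{S_p:p\in\Gamma\}$ are the three families of the Introduction. A line gives the elliptic or parabolic family according as it has no real point or one.

\subsection{Results used}

\begin{theorem}[{\cite[Theorem 2.7]{BV}; see \cite[Section 8]{BSV}}]\label{BV}
An irreducible threefold in $Q^6$ whose intersection number with a fiber is $1$ is a horizontal $\cp^3$, a smooth quadric in a $\cp^4$, a cone of bidegree $(1,3)$ over a Veronese surface, or a divisor in $\bigcup_{p\in\cp(N)}P_p$ for some $N\in\cL$.
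\end{theorem}

An analytic set of pure positive dimension in the complement of $\rr^r\subset\cc^r$, invariant under conjugation, extends analytically across $\rr^r$ \cite{Al,Be}. Applying this to the union of a set and its conjugate, and using Chow's theorem, gives the following.

\begin{theorem}[Alexander, Becker]\label{reflect}
A closed analytic subset of $\cp^r\setminus\rr\cp^r$ of pure dimension $k\ge1$ lies in an algebraic set of dimension $k$.
\end{theorem}

We use freely Remmert's proper mapping theorem, and the fact that the points at which the fibers of a holomorphic map have dimension at least $k$ form an analytic set. In a connected $d$-manifold, a closed set with $\HH^{d-1}=0$ does not separate, and a closed set of $\sigma$-finite $\HH^{d-2}$-measure is polar. Closed polar sets are removable for $L^2$ solutions of first order linear systems, because their compact subsets have cut-off functions tending to zero in $W^{1,2}$. For the slicing, covering and maximal inequalities, and Frostman's lemma, see \cite{Ma}.

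\section{Square-integrable forms on the graph}\label{sL2}

Let $X\subset\cp^r$ be a connected, locally closed complex submanifold of dimension $n\ge3$. The Fubini--Study metric on $\mathcal O(j)$ associates a measure $|s|^2$ on $X$ to each section $s$ of $\omega_X(j)$. We write $\cA_j(X)$ for the space of holomorphic sections with $\|s\|^2=\int_X|s|^2<\infty$.

\subsection{Vanishing}
The local computation in the next proof is an elementary instance of the Penrose transform.

\begin{proposition}\label{vanish}
If $X$ is the graph of an OCS on the complement of a closed polar set $K\subset S^{2n}$, then $\cA_1(X)=0$.
\end{proposition}

\begin{proof}
We use the coordinates of \cite[Sections 3, 4]{BSV}. Over $x\in\rr^{2n}$ the graph is $[\xi,\,x\cdot\xi]$, where $\xi=(\xi_0,\xi_{ij},\dots)$ is a pure spinor, and the vector $\zeta=(\xi,\,x\cdot\xi)$ has $|\zeta|^2=|\xi|^2(1+|x|^2)$. After a rotation $\xi_0\not\equiv0$. Its zero set is polar, so we may add this set and $\infty$ to $K$, and take $\xi_0=1$. The components of $\xi$ are then holomorphic functions on $X$. The $(1,0)$-forms and the $(0,1)$-vectors are spanned by
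\[
\eta_i=dz^i-\sum_k\xi_{ik}\,d\bar z^k,\qquad v_j=\bar\partial_j-\sum_k\xi_{jk}\,\partial_k .
\]

Let $s\in\cA_1(X)$, and write the closed form $s(\zeta)$ as $h\,\eta_1\wedge\dots\wedge\eta_n$. Its Lie derivative along $v_j$ vanishes, and that of $\eta_i$ is $d\xi_{ij}=\sum_k(\partial_k\xi_{ij})\eta_k$. Hence
\[
0=v_jh+h\sum_i\partial_i\xi_{ij}=\Div(hv_j).
\]
Write Clifford multiplication as $v\cdot\xi=\sum_l\langle v,w_l\rangle\delta_l$, for a constant basis $(\delta_l)$ of spinors. Each $w_l$ is a $(0,1)$-vector with entries linear in $\xi$, so it is a combination of the $v_j$ with holomorphic coefficients. Thus $\Div(hw_l)=0$ for all $l$. This is the Euclidean Dirac equation for $\psi=h\xi$.

The Gram determinant of the $\eta_i$ is a constant multiple of $|\xi|^4$, as one sees by putting $(\xi_{ij})$ in block diagonal form. Therefore
\[
\|s\|^2=c\int|\psi|^2(1+|x|^2)^{-1}dx .
\]
So $\psi$ is locally in $L^2$, solves the Dirac equation across $K$, and is harmonic on $\rr^{2n}$. The mean value inequality on large balls gives $|\psi(x)|^2\le CR^{2-2n}\|s\|^2$, and $\psi=0$.
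\end{proof}

\subsection{Existence}
A \emph{weight} is a finite sum $\phi=\sum_ic_i\log\sum_k|G_{ik}|^2$, where $c_i>0$ and, for each $i$, the $G_{ik}$ are forms of one degree $d_i$ that do not all vanish on $X$. Its \emph{degree} is $\sum c_id_i$. Local integrability of $e^{-\phi}$ on $X$ may be tested in any affine chart. In the next lemma $X$ need not be complete or pseudoconvex.

\begin{lemma}\label{dbar}
Let $\phi$ be a weight of degree less than $j$. If the set where $e^{-\phi}$ is not locally integrable on $X$ has an isolated point $m$, then $\cA_j(X)\ne0$.
\end{lemma}

\begin{proof}
Choose affine coordinates $w=(w_1,\dots,w_r)$ whose first $n$ entries are local coordinates on $X$ at $m$. They make the complement $X'$ of a proper analytic subset of $X$ into a Riemann domain over $\cc^n$. Its envelope of holomorphy $\hat X$ is a Stein Riemann domain containing $X'$ \cite[Section 5.4]{Ho}, and $w$ extends to an immersion $\hat X\to\cc^r$. The function
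\[
\Phi=\phi+(j-\deg\phi)\log(1+|w|^2)
\]
is strictly plurisubharmonic on $\hat X$, and $\Phi\le j\log(1+|w|^2)+C$.

Let $\chi$ be a cut-off function with small support, equal to $1$ near $m$, and put $s_0=\chi\,dw_1\wedge\dots\wedge dw_n$. Then $e^{-\Phi}$ is integrable on the support of $\bar\partial s_0$. The H\"ormander--Demailly theorem \cite{De} gives an $(n,0)$-form $u$ with $\bar\partial u=\bar\partial s_0$ and $\int|u|^2e^{-\Phi}<\infty$. Near $m$ the form $u$ is holomorphic, so $u(m)=0$. Thus $s_0-u$ is a non-zero element of $\cA_j(X')$. Being square-integrable, it extends to $X$.
\end{proof}

Let $\cE_e$ be the set of $m\in X$ such that $\dim_m(X\cap W)=2$ for some effective $2$-cycle $W$ of degree $e$. The pairs $(m,W)$ form an analytic subset of the product of $X$ with a Chow variety, so $\cE_e$ is a closed analytic subset of $X$. The same holds for the set $\cE_0$ of points at which $X$ contains the germ of a line. By Baire's theorem, $X$ is covered by algebraic surfaces as soon as $\bigcup_{e\ge1}\cE_e$ has an interior point.

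The next proof adapts the cutting-down procedure of \cite{AS}. On a transcendental subvariety one finds polynomials of very high multiplicity at negligible cost. The combination of such auxiliary polynomials with $L^2$ estimates goes back to Bombieri \cite{Bo}.

\begin{proposition}\label{exist}
If $X$ is not covered by algebraic surfaces, then $\cA_2(X)\ne0$. If it is not covered by lines either, then $\cA_1(X)\ne0$.
\end{proposition}

\begin{proof}
Put $\cE=\bigcup_{e\ge1}\cE_e$, and include $\cE_0$ for the second assertion. This is a countable union of proper closed analytic subsets. Let $Z\subset X$ be a connected, locally closed submanifold not contained in $\cE$. Call $(\phi,Z)$ \emph{admissible} if, in a neighborhood of $Z$, the function $e^{-t\phi}$ is locally integrable for all $t<1$, while $e^{-\phi}$ fails to be so exactly along $Z$. We also regard $(0,X)$ as admissible.

Suppose that $(\phi,Z)$ is admissible, with $k=\dim Z>0$, and let $T$ be the Zariski closure of $Z$. We construct an admissible pair with smaller Zariski closure.

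If $Z\ne X$, take a local log resolution of the ideals occurring in $\phi$. On it there is a divisor $\{u=0\}$, dominating $Z$, along which the pull-back of $e^{-t\phi}dV$ is generically comparable to $|u|^{-2+2(1-t)b}dV$, with $b>0$. Choose a general point of this divisor, lying over some $m\in Z\setminus\cE$, at which the divisor submerges onto $Z$. Local coordinates $z\in\cc^k$ along $Z$, centered at $m$, then form with $u$ part of a coordinate system at that point. If $Z=X$, take any $m\notin\cE$.

For large $d$, let $G_1,G_2,\dots$ be forms of degree $d$ that cut out $T$. Let $\mu$ be the largest integer for which $\binom{\mu+k-1}{k}$ is less than the Hilbert function of $T$ at $d$. There is a form $G_0$ of degree $d$, non-zero on $T$, whose restriction to $Z$ vanishes to order at least $\mu$ at $m$. Put
\[
\phi_1=(1-\epsilon)\phi+c\log\sum_{i\ge0}|G_i|^2,\qquad c=\big(k+\tfrac1{20}\big)/\mu .
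\]
For small $\epsilon>0$, the function $e^{-\phi_1}$ is not integrable at $m$. This is clear if $Z=X$. Otherwise all the $G_i$ are $O(|z|^\mu+|u|)$ on the resolution, and the region $|u|<|z|^\mu$ contributes at least a constant times
\[
\int|z|^{2\epsilon b\mu-2c\mu}\,dz=\infty .
\]
On the other hand, near $m$ the function $e^{-\phi_1}$ is locally integrable outside $T\cap\{G_0=0\}$.

Let $t_0\le1$ be the integrability threshold of $\phi_1$ at $m$, and put $\phi'=t_0\phi_1$. A log resolution shows that, on a neighborhood of $m$, all $e^{-t\phi'}$ with $t<1$ are integrable, and that the non-integrability locus of $e^{-\phi'}$ is an analytic set through $m$. Take an irreducible component through $m$, and remove the singular points of the locus to obtain $Z'$. Since $m\notin\cE$, we have $Z'\not\subset\cE$. So $(\phi',Z')$ is admissible, and $Z'\subset T\cap\{G_0=0\}$.

Starting from $(0,X)$, we reach a point in at most $r$ steps, and each step adds at most $cd$ to the degree. If $\dim T>k$, then $\mu/d\to\infty$, so we can make all steps of this kind cost less than $0.1$ in total. If $\dim T=k$, then $Z$ is a piece of the algebraic variety $T$, and $Z\not\subset\cE$ forces $k=1$. Such a step is the last one. Here $\mu/d\to\deg T$, so we can make its cost less than $1.1/\deg T$. The final degree is therefore less than $2$. If $\cE\supset\cE_0$, then $T$ is not a line, and the final degree is less than $1$. Now apply Lemma \ref{dbar}.
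\end{proof}

Theorem \ref{polar} follows from Propositions \ref{vanish} and \ref{exist}.

\section{Complex four-spheres and analytic continuation}\label{scont}

From now on $K$ and $J$ are as in Theorem \ref{main}, $\Omega=S^6\setminus K$, and $X=J(\Omega)$. The closure $\oX$ in $Q^6$ satisfies $\oX\cap\pi^{-1}(\Omega)=X$. We begin with a variant of the K\"ahler argument of \cite{Le}.

\begin{lemma}\label{nosphere}
No round $2$-sphere contained in $\Omega$ is a complex curve for $J$.
\end{lemma}

\begin{proof}
Such a sphere bounds a smooth $3$-ball, and almost every small translate of the ball misses $K$, because $\HH^3(K)=0$. So the sphere is contractible in $\Omega$. Its graph would be a null-homologous compact complex curve in $Q^6$, which is impossible.
\end{proof}

\subsection{Complex four-spheres}
Let $\cB$ be the set of non-real $p\in\SC$ with $J(S_p\setminus K)\subset P_p$. Since $S_p\setminus K$ is always connected, $p\in\cB$ as soon as $X\cap P_p$ has dimension $2$ somewhere.

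The set $\cB$ is closed and analytic in $\SC\setminus S^6$. Closedness follows from the continuity of $J$. Given $p_0\in\cB$, choose a small holomorphic disc in $X$ transverse to $X\cap P_{p_0}$. Its projection meets each nearby $S_p$ exactly once. So near $p_0$, the set $\cB$ is the proper image of the analytic set of pairs $(m,p)$ with $m$ in the disc and $\dim_m(X\cap P_p)=2$.

\begin{proposition}\label{base}
Unless $J$ is conformally constant, every irreducible component $\cB_0$ of $\cB$ of positive dimension is a base curve.
\end{proposition}

\begin{proof}
By Theorem \ref{reflect}, $\cB_0$ is an irreducible component of $T\setminus S^6$ for an irreducible projective variety $T$. Suppose first that $T$ is a curve. Looking at its normalization, we see that either $\cB_0=T\setminus S^6$, or $T$ is real and $\cB_0$ is one of two conjugate halves. For general $x\in\Omega$, the hyperplane $x^\perp$ meets $T$ transversely in non-real points, since the smooth quadric $\SC$ is not the dual variety of a curve. Either all or exactly half of these points lie in $\cB_0$. If just one does, then $\cB_0$ is a base curve.

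Suppose that at least two do. They belong to the isotropic space $J(x)$, so they are orthogonal. A given orthogonal pair arises from at most a $2$-sphere of points $x$. The orthogonal pairs therefore form a set of real dimension $4$ in $T\times T$, and so $T$ spans an isotropic subspace $L$, with $\dim L\ge3$. In particular $T$ has at most one real point, and $\cB_0=T\setminus S^6$. A transverse hyperplane section of $T$ spans the hyperplane in $L$, so $L\cap x^\perp\subset J(x)$. Let $\beta$ be the maximal isotropic space of the other family containing a fixed $3$-dimensional subspace of $L$. Then $\dim(J(x)\cap\beta)$ is odd and at least $2$. Hence $X$ lies in a horizontal $\cp^3$.

If $\dim T\ge2$, then $T\cap S^6$ has real codimension at least $2$ in $T$, so $\cB_0=T\setminus S^6$. The preceding argument then applies to any irreducible curve in $T$ that is not a line.
\end{proof}

\begin{lemma}\label{planes}
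Let $\Gamma\subset\cB$ be a base curve. Suppose that $\Gamma$ is hyperbolic, or that $\oX\cap P_p$ contains an algebraic surface for uncountably many $p\in\Gamma$. Then $J$ is a generalized warped product.
\end{lemma}

\begin{proof}
For $p\in\Gamma$, the connected surface $X_p=X\cap P_p$ is the graph of an OCS on $S_p\setminus K$. In the hyperbolic case $\HH^1(K\cap S_p)=0$ for almost all $p$, and then $X_p$ lies in a plane by the theorem of \cite{SV} quoted in the Introduction. In the other case, an algebraic surface in $\oX\cap P_p$ meets each twistor line over $S_p\setminus K$ once and transversely. It is therefore a plane containing $X_p$.

Away from the base locus, the $X_p$ are the fibers of a holomorphic submersion from a connected manifold onto $\Gamma$. Their projective second fundamental form vanishes on uncountably many fibers, hence identically. So every $X_p$ spans a plane, and this plane depends holomorphically on $p$.
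\end{proof}

\subsection{Continuation of the graph}
\emph{Until the end of Section \ref{slines}, we assume that $J$ is not a generalized warped product.}

\begin{proposition}\label{cont}
Let $M$ be an irreducible complex space, and let $\iota:M\to Q^6$ be a holomorphic map of generic rank $3$ that sends a non-empty open set into $X$. Then $\iota^{-1}(X)$ is dense, so $\iota(M)\subset\oX$. If $M$ is a $3$-dimensional manifold, then moreover the critical set of $\pi\circ\iota$ has real dimension at most $4$, and $M\setminus\iota^{-1}(X)$ is closed and polar.
\end{proposition}

\begin{proof}
Off a proper analytic subset, $\iota$ is locally a submersion onto a $3$-dimensional submanifold. By connectedness, it suffices to treat an immersion of a connected $3$-dimensional manifold. Put $F=\pi\circ\iota$, and let $C$ be its critical set, a proper real analytic subset. The set $A=F^{-1}(K)$ is closed, and $\HH^3(A\setminus C)=0$. Let $U$ be the union of those components of $M\setminus A$ that $\iota$ maps into $X$. It is non-empty by the identity theorem, and it is disjoint from $C$.

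Let $H$ be the set of points near which $C$ is a real analytic hypersurface on which $F$ has constant rank. We claim that $\overline U\cap H=\emptyset$. Suppose not, and work in a small ball about a common point. The set $A$ separates neither side of $H$, so $U$ is dense in one side. Since $U\cap H=\emptyset$, it follows that $H\subset A$. As $\HH^3(K)=0$, the rank of $F|_H$ is at most $2$.

The fibers of $F$ are complex analytic sets, and their non-isolated points are critical. So the fibers of $F|_H$ are complex and have even real dimension, and the rank is $1$. Thus $F|_H=\gamma\circ t$, where $\gamma$ is a real analytic arc in $S^6$ and $t:H\to\rr$ is a real analytic submersion whose level sets are complex surfaces. The function $t$ is CR, so it extends holomorphically near $H$. The holomorphic relation $\iota(m)\in P_{\gamma(t(m))}$ holds on $H$, hence near $H$, and in particular on an open subset of $U$. Therefore $\gamma(t)\in\cB$ for an open set of complex $t$. By Proposition \ref{base}, these points lie on a base curve in $\cB$. Its Zariski closure contains a real arc, so it is hyperbolic. Lemma \ref{planes} now contradicts our standing assumption, and the claim is proved.

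The closed set $C\setminus H$ has dimension at most $4$, so its complement $M_1$ is connected. By the claim, each point of $\overline U\cap M_1$ has a ball neighborhood that $A$ does not separate. So $\overline U\cap M_1$ is open and closed in $M_1$. Hence $U$ is dense, $H$ is empty, and $M\setminus\iota^{-1}(X)=A$ has $\sigma$-finite $\HH^4$-measure.
\end{proof}

\begin{corollary}\label{alg}
If $X$ lies in an algebraic threefold, then {\rm(ii)} or {\rm(iii)} of Theorem \ref{main} holds.
\end{corollary}

\begin{proof}
We may take the threefold irreducible. It then equals $\oX$ by Proposition \ref{cont}, so Theorem \ref{BV} applies. A horizontal $\cp^3$ gives a warped product. If $X\subset\bigcup_{p\in\cp(N)}P_p$, then the non-real points of $\cp(N)$ lie in $\cB$, because a general $x\in S_p$ is orthogonal to no other point of $\cp(N)$. Lemma \ref{planes} excludes this case.
\end{proof}

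We next organize the subvarieties covering $X$ into a closed family. If $X$ is covered by algebraic surfaces, let $\cC$ be the Chow variety of $2$-cycles of degree $e$ in $Q^6$, where $e\ge1$ is least with $\cE_e=X$. Otherwise $X$ is covered by lines, by Theorem \ref{polar}, and we let $\cC=\cL$. In both cases, $\cC^\circ$ denotes the open set of cycles that are not contained in $\pi^{-1}(K)$.

\begin{lemma}\label{family}
There is an irreducible closed analytic subset $Y\subset\cC^\circ$ whose general member is an irreducible variety, and whose members lie in $\oX$ and cover a non-empty open subset of $X$.
\end{lemma}

\begin{proof}
Call an irreducible, \emph{locally} closed analytic subset of $\cC^\circ$ \emph{sweeping} if it has the other stated properties. The universal family over such a set maps to $Q^6$ with generic rank $3$, so its irreducible open subsets are again sweeping.

Sweeping sets exist. Indeed, the analytic set of pairs $(m,W)$ with $\dim_m(X\cap W)=\dim W$ has a local holomorphic section $m\mapsto W(m)$ of constant rank, and by minimality of $e$ we may assume that each $W(m)$ is irreducible. In the universal family over the image, the preimage of $X$ has full dimension in every fiber, so it contains an open set. Proposition \ref{cont} shows that all the $W(m)$ lie in $\oX$.

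Let $W_0\in\cC^\circ$ be in the closure of the union of all sweeping sets. Choose a small polydisc $\Delta\subset\pi^{-1}(\Omega)$ about a point of $W_0\cap X$, in which all cycles near $W_0$ are branched covers of a coordinate polydisc. The condition $W\cap\Delta\subset X$ says that the traces of all powers of the defining functions of $X$ vanish. It therefore defines an analytic set near $W_0$ \cite{Ba}, which locally contains every sweeping set. By Proposition \ref{cont}, any of its irreducible components that contains a sweeping set is itself sweeping. So the union of all sweeping sets is closed and analytic in $\cC^\circ$, and we take $Y$ to be one of its components.
\end{proof}

\section{Graphs covered by algebraic surfaces}\label{ssurf}

For an irreducible surface $W\subset Q^6$, put
\[
W^\vee=\{p\in\SC:P_p\cap W\ne\emptyset\}.
\]
This is the image of a $\cp^3$-bundle over $W$, so it is irreducible of dimension at most $5$. It meets every line $\cp(N)$, because $\bigcup_{p\in\cp(N)}P_p$ is a linear section of $Q^6$ of codimension $2$. Hence $W^\vee$ is a hypersurface. Its real points form $\pi(W)$.

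\begin{lemma}\label{real}
If $\pi(W)\subset K$, then $W^\vee$ is invariant under conjugation.
\end{lemma}

\begin{proof}
The generic real rank of $\pi|_W$ is even and less than $3$. If it is $0$, then $W^\vee=\SC\cap x^\perp$ for a real point $x$.

If it is $2$, then near a general point $W$ projects onto a real surface whose tangent planes are complex for all the corresponding $\alpha\in W$. Let $x(z)$ be a suitably oriented conformal parametrization of this surface, lifted to the null cone. Then $z$ is holomorphic on $W$, and its level curves are open subsets of the lines $\ell_{N(z)}$, where $N(z)=\Span(x,x_{\bar z})$. So $N(z)$ is holomorphic, that is, $x_{\bar z\bar z}\in N(z)$. The surface is therefore totally umbilic, and is part of a round sphere $S^6\cap\cp(V_0)$ with $V_0\cong\rr^{1,3}\otimes\cc$.

Each $\alpha\in\ell_{N(z)}$ lies in $N(z)\oplus V_0^\perp$. So $W^\vee$ lies in the set of $p$ whose components in $V_0$ and $V_0^\perp$ are both null. That set is irreducible, real and $5$-dimensional, so it equals $W^\vee$.
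\end{proof}

The next fact is a known rigidity property of linear spaces on quadrics; see \cite{Br}. We include the short proof.

\begin{lemma}\label{order0}
An irreducible threefold $G\subset Q^6$ that is disjoint from the general $P_p$ is a vertical $\cp^3$.
\end{lemma}

\begin{proof}
At a smooth point $\alpha\in G$, no $P_p$ through $\alpha$ is transverse to $G$. The tangent spaces of these $P_p$ form one family of isotropic $3$-planes in $T_\alpha Q^6$. Their Pl\"ucker vectors span an eigenspace $\Lambda^3_+$ of the Hodge operator, which is its own annihilator for the wedge product. So $\Lambda^3T_\alpha G\subset\Lambda^3_+$, which means that $T_\alpha G$ is isotropic and of the same family. In a flat chart of $Q^6$, the threefold $G$ is then locally the graph of a map with skew-symmetric Jacobian. Such a map is affine.
\end{proof}

\begin{proposition}\label{surf}
If $X$ is covered by algebraic surfaces, then it lies in an algebraic threefold.
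\end{proposition}

\begin{proof}
Pulling a cycle back to $\{(\alpha,p):p\in\alpha\}$ and pushing it forward to $\SC$ defines a continuous map $R:\cC\to|\mathcal O_{\SC}(e)|$ with algebraic graph. For irreducible $W$, the divisor $R(W)$ has support $W^\vee$. By Lemma \ref{real}, $R$ sends $\cC\setminus\cC^\circ$ to real divisors.

Let $Y$ be as in Lemma \ref{family}. Then $R|_Y$ is proper over the set of non-real divisors. It is not constant, since the sets $\pi(W)$ cover an open subset of $S^6$. By Remmert's theorem and Theorem \ref{reflect}, $R(Y)$ lies in an irreducible projective variety $T$ whose dimension is the generic rank of $R|_Y$.

The universal family over $Y$ maps into an irreducible component $Z$ of the algebraic set
\[
\{(D,\alpha)\in T\times Q^6:\cp(\alpha)\subset D\},
\]
with generic rank $\dim T+2$. If $\dim Z=\dim T+2$, then an open subset of $Z$ projects onto an open subset of $X$. The image of $Z$ in $Q^6$ is then the required threefold.

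Otherwise, all components of all fibers of $Z\to T$ have dimension at least $3$. So each irreducible $W\in Y$ lies in an irreducible threefold that misses $P_p$ for $p\notin R(W)$. By Lemma \ref{order0}, $W\subset P_p$ for some $p$, and $p\in\cB$. Uncountably many such $p$ are needed to cover an open subset of $X$, so uncountably many lie on one component of $\cB$. Proposition \ref{base} and Lemma \ref{planes} then contradict our standing assumption.
\end{proof}

\section{Two-spheres in the singular set}\label{ssph}

A family of lines in $\oX$ can accumulate on lines $\ell_N$ with $\Sigma_N\subset K$. We show here that these are too few to obstruct its extension. Let $\cS$ be the set of round $2$-spheres contained in $K$, a closed subset of the $16$-dimensional manifold of all round $2$-spheres. For related results on unions of hyperspheres and of affine subspaces, see \cite{Ob,HKM}.

\begin{proposition}\label{gmt}
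The set $\cS$ is totally disconnected, and $\HH^2(\cS)=0$.
\end{proposition}

\begin{proof}
The statement is local. In suitable conformal coordinates $(u,y)\in\rr^2\times\rr^4$, the spheres near a given one are
\[
y=a+Bu+c\,(|u|^2+|y|^2),
\]
where $A=(a,B,c)$ lies in a small closed ball of $\rr^{16}$. We restrict $\cS$ to this ball. Let $D$ be the closed unit disc. Over $2D$, each sphere contains the graph of a map $\phi_A$, analytic in $(A,u)$, whose linear part in $A$ is $a+Bu+c|u|^2$. For two parameters write $\phi=\phi_A-\phi_{A'}$ and $d=|A-A'|$. If the ball is small enough, then $\|\phi\|_{C^2(2D)}\le Cd$, and there is $\epsilon_0>0$ with the following property:
\begin{quote}
$(*)$ If $|\phi|+|\nabla\phi|\le\epsilon_0d$ somewhere in $D$, then for some unit vector $\lambda$ the Hessian of $\lambda\cdot\phi$ is at least $\epsilon_0d$ throughout $D$.
\end{quote}
Indeed, the hypothesis forces $|c-c'|$ to be comparable to $d$. It follows that the sets
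\[
T(\tau)=\{u\in D:|\nabla\phi(u)|\le\tau,\ d\,|\phi(u)|\le\tau^2\}
\]
have diameter at most $C\tau/d$.

For almost every $u$, the slice $K_u=\{y:(u,y)\in K\}$ has $\HH^1(K_u)=0$. For such $u$, the map $A\mapsto\phi_A(u)$ is constant on connected subsets of $\cS$. So $\cS$ is totally disconnected.

Suppose that $\HH^2(\cS)>0$. Then $\cS$ carries a non-zero measure $\nu$ with $\nu(B_r)\le r^2$ for all balls. For $\delta>0$ and $\theta\in\{0\}\cup2^{\mathbb Z}$, consider
\begin{equation}\label{mass}
\delta^{-1}\,\nu\{A':|\phi(u)|\le\delta,\ \theta\le|\nabla\phi(u)|\le8\theta\}.
\end{equation}
We claim that for each $A$, the supremum of \eqref{mass} over $\delta$ and $\theta$ is finite for almost every $u\in D$.

Assume this for the moment. By Fubini's theorem, there are $u$ with $\HH^1(K_u)=0$ and $\cS'\subset\cS$ with $\nu(\cS')>0$ such that the supremum is at most some $\Lambda$ for all $A\in\cS'$. Let $I\subset\rr^4$ have diameter at most $\delta$, and put $G=\{A\in\cS':\phi_A(u)\in I\}$. Let $\rho$ be the diameter of $\{\nabla\phi_A(u):A\in G\}$, and choose two points of this set at distance at least $\rho/2$. Every point of the set is at distance between $\rho/4$ and $\rho$ from one of the two. Taking $\rho/8\le\theta\le\rho/4$ gives $\nu(G)\le2\Lambda\delta$. This implies $\HH^1(K_u)>0$, a contradiction.

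To prove the claim, fix $A$ and a small $\epsilon>0$. Call a parameter $A'$ counted in \eqref{mass} \emph{tangential} if $\epsilon\theta^2<\delta d$, and \emph{transverse} otherwise.

\emph{Tangential parameters.} Choose, measurably in $A'$, a point $u(A')\in D$ minimizing $\max(|\nabla\phi|^2,d|\phi|)$. It lies in every non-empty $T(\tau)$. If $A'$ is tangential, then $u\in T(C\sqrt{\delta d})$, so $|u-u(A')|\le C\sqrt{\delta/d}$. Let $\sigma_j$ be the image under $A'\mapsto u(A')$ of the restriction of $\nu$ to $\{2^{-j}\le d<2^{1-j}\}$. Its mass is at most $C4^{-j}$. The tangential part of \eqref{mass} is at most $C\sum_j2^j\mathcal M\sigma_j(u)$, where $\mathcal M$ is the Hardy--Littlewood maximal operator in the plane. The set $\{\mathcal M\sigma_j>2^{-3j/2}\}$ has area at most $C2^{-j/2}$. By the Borel--Cantelli lemma, the sum is finite almost everywhere.

\emph{Transverse parameters.} Let $\cS_\theta$ be the set of $A'$ that are transverse for $\theta$ and some $(u,\delta)$. Each $A'$ belongs to boundedly many $\cS_\theta$. To see this, suppose that it belongs to $\cS_\theta$ and $\cS_{\theta'}$, with points $u,u'$, where $\theta'/\theta$ is small. Since $\theta\le Cd$, property $(*)$ applies at $u'$, and $|u-u'|$ is comparable to $\theta/d$. Taylor's formula for $\lambda\cdot\phi$ at $u'$ gives $|\phi(u)|\ge c_0\theta^2/d$, with $c_0>0$ independent of $\epsilon$. This is impossible if $\epsilon<c_0$.

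Now let $A'$ be transverse for $(u,\delta,\theta)$, and put $r=10\delta/\theta\le10\epsilon\theta/d$. Some coordinate of $\phi$ has gradient at least $\theta/2$ at $u$. For small $\epsilon$, this gradient changes by at most $\theta/4$ on the disc $D(u,r)$. That coordinate therefore vanishes within $4\delta/\theta$ of $u$, and its zero set contains a regular arc of length at least $r/2$ in the disc.

For fixed $A'$ and $\theta$, all these discs lie in one disc of radius $C\theta/d$, since $u\in T(8\theta)$. The zero sets are semialgebraic of bounded complexity. By Crofton's formula, their regular parts have length at most $C\theta/d$ in that disc. So $\sum r_i\le C\theta/d$ for any disjoint collection of such discs.

Let $G_\theta$ be the set of $u$ at which the transverse part of \eqref{mass} exceeds $\Lambda$ for some $\delta$. By the Vitali lemma, there are disjoint discs $D(u_i,r_i)$, with $r_i=10\delta_i/\theta$ for such pairs $(u_i,\delta_i)$, whose fivefold dilates cover $G_\theta$. Hence
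\begin{align*}
|G_\theta|\le C\sum_ir_i^2
&\le\frac{C}{\Lambda\theta}\sum_ir_i\,\nu\{A'\text{ transverse for }(u_i,\delta_i,\theta)\}\\
&\le\frac C\Lambda\int_{\cS_\theta}\frac{d\nu(A')}{|A-A'|}.
\end{align*}
Summing over $\theta$ gives $\big|\bigcup_\theta G_\theta\big|\le C/\Lambda$. This proves the claim.
\end{proof}

Put $E=\{N\in\cL^*:\Sigma_N\subset K\}$. The map $N\mapsto\Sigma_N$ is a smooth fibration with fibers of real dimension $2$. So $E$ is closed in $\cL^*$, has topological dimension at most $2$, and satisfies $\HH^4(E)=0$. Shiffman's extension theorem \cite{Sh} would require $\HH^3(E)=0$. The bound on the topological dimension makes up for this.

\begin{proposition}\label{ext}
If $Y$ is a closed analytic subset of $\cL^*\setminus E$ of pure dimension $2$, then its closure in $\cL^*$ is analytic of pure dimension $2$.
\end{proposition}

\begin{proof}
Let $Z$ be an open subset of $Y\cup E$. The sheaf cohomology groups $H^j_c(Z\cap E)$ vanish for $j\ge3$, so $H^4_c(Z\cap Y)\cong H^4_c(Z)$. Thus the fundamental class of $Y$ assigns a degree to every proper map $F$ from $Z$ to a connected open subset of $\rr^4$. If $F$ is the restriction of a smooth map, then $F(Z\cap E)$ is a null set. The degree is then the signed number of preimages in $Y$ of almost every point.

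Since $\HH^5(Y\cup E)=0$, at each point of $E$ there are holomorphic coordinates for which every coordinate projection to $\cc^2$ maps a suitable neighborhood in $Y\cup E$ properly to a ball \cite{Sh}. These projections have finite degree, so $Y$ has locally finite area by Wirtinger's formula.

Let $f,g_1,g_2,g_3$ be smooth real functions, with $f$ compactly supported. The map $(f,g_1,g_2,g_3)$ is proper over each of the half-spaces where the first coordinate is non-zero. Its image there is bounded, so its degree is zero. By the area formula,
\[
\int_Ydf\wedge dg_1\wedge dg_2\wedge dg_3=0 .
\]
So integration over $Y$ is a closed positive current on $\cL^*$. By Siu's theorem \cite{Si}, the points where its Lelong number is at least $1$ form an analytic set. This set contains $Y$ and lies in its closure, so it is the closure.
\end{proof}

\section{Graphs covered by lines}\label{slines}

This section proves the following, still under the standing assumption.

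\begin{proposition}\label{lines}
The graph $X$ is covered by algebraic surfaces.
\end{proposition}

Suppose throughout that it is not. Then Lemma \ref{family} provides a family $Y$ of lines, and Proposition \ref{exist} provides a non-zero $s\in\cA_2(X)$.

\begin{lemma}\label{unique}
Outside a proper analytic subset, each point of $X$ lies on only one germ of a line in $X$.
\end{lemma}

\begin{proof}
Otherwise there are two such lines $\ell(m)\ne\ell'(m)$, depending holomorphically on $m$ in an open set $U$. Fix $m_0\in U$, and write $X$ near $m_0$ as the graph of a map $G(w)$, $w\in\cc^3$, in affine coordinates on $\cp^7$. The lines $\ell(m)$ through a small surface transverse to $\ell(m_0)$ form a $\cp^1$-bundle, which is locally identified with $X$ near $m_0$. The affine coordinates are meromorphic on this bundle, and hence so are all derivatives of $G$. These derivatives therefore restrict to rational functions on $\ell(m_0)$, with poles in a fixed finite set.

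The equations $\partial_v^jG(m)=0$, $j\ge2$, thus define an algebraic set of pairs $(m,[v])$ with $m\in\ell(m_0)$. It contains the directions of the lines $\ell'(m)$ for $m$ near $m_0$. Choose in it an irreducible algebraic curve that passes through the direction of $\ell'(m_0)$ and dominates $\ell(m_0)$. The corresponding lines sweep out an algebraic surface with a branch in $X$ at $m_0$. As $m_0\in U$ was arbitrary, this is a contradiction.
\end{proof}

It follows that $\dim Y=2$. No line in $\oX$ lies in a fiber over $\Omega$, so $Y$ is a closed subset of $\cL^*\setminus E$. By Proposition \ref{ext}, its closure $\hat Y$ in $\cL^*$ is an irreducible analytic surface. Let $M$ be the $\cp^1$-bundle of lines over the smooth part of $\hat Y$. The natural map $\iota:M\to\oX$ is generically injective.

\subsection{A holomorphic function on the tube}
Take local coordinates $y=(y_1,y_2)$ on the smooth part of $\hat Y$, and a holomorphic frame $n_1,n_2$ of $N_y$. For $p\in N_y^\perp$, define a bilinear form on $T_y\hat Y\times N_y$ and its determinant by
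\[
A_p(w,n)=\langle\partial_wn,p\rangle,\qquad q_y(p)=\det\big(\langle\partial_in_j,p\rangle\big).
\]
The projection $(y,p)\mapsto p$ from the set where $p\perp N_y$ is regular exactly where $q_y(p)\ne0$. The same criterion holds for $\pi\circ\iota$, if we identify $M$ with the set of pairs $(y,x)$ with $x\in\Sigma_{N_y}$.

The second exterior powers of $V$ and of the spinor space $\cc^8$ are both isomorphic to $\mathfrak{so}(8,\cc)$. Choose a frame $e_1,e_2$ of the plane in $\cc^8$ over $\ell_{N_y}$ such that $e_1\wedge e_2=n_1\wedge n_2$ under this identification. By Proposition \ref{cont}, $\iota^*s$ extends holomorphically to $M$. Since $\omega_{\cp^1}(2)$ is trivial, its value on $(e_1+\tau e_2)^{\otimes2}$ has the form
\[
f(y)\,dy_1\wedge dy_2\wedge d\tau,\qquad f\not\equiv0 .
\]
The ratio $f/q$ does not depend on the coordinates or frames. Integrating along the lines, with $\int_\cc|e_1+\tau e_2|^{-4}=\pi|e_1\wedge e_2|^{-2}$, gives
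\begin{equation}\label{fnorm}
\int_{\hat Y}\frac{|f|^2}{|n_1\wedge n_2|^2}\,dy\le C\|s\|^2
\end{equation}
for a fixed Hermitian norm on $V$.

Let $\cT\subset V$ be the convex tube of vectors whose real part is future timelike. It contains the hyperbolic space $H^7$ of unit future vectors. We identify $H^7$ with the half-space $\{(a,t):a\in\rr^6,\ t>0\}$, and regard $|s|^2$ as a finite, absolutely continuous measure $\mu$ on $\rr^6$.

\begin{lemma}\label{tube}
There is a holomorphic function $h$ on $\cT$ such that $h(p)q_y(p)=f(y)$ for all $p\in\cT\cap N_y^\perp$. For $o=(a,t)\in H^7$,
\begin{equation}\label{est}
|h(o)|^2\le C\int_{\rr^6}\frac{t^2(1+|x|^2)^2}{(t^2+|x-a|^2)^2}\,d\mu(x).
\end{equation}
\end{lemma}

\begin{proof}
Consider the open set of points of $\cp(V)$ that are orthogonal to no point of $K$. It contains $\Omega$ and the image of $\cT$. As $\Omega$ lies in the closure of that image, both lie in one component $\mathcal U$. The $7$-dimensional space
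\[
\{(N,p)\in\hat Y\times\mathcal U:p\perp N\}
\]
is proper over $\mathcal U$, because a limit point of $\hat Y$ in $\cL\setminus\cL^*$ contains a point of $K$. By Lemma \ref{unique} and Sard's theorem, some $x\in\Omega$ has exactly one preimage, at which $\hat Y$ is smooth and $q\ne0$. The projection therefore has degree one.

Consequently $h=f/q$ is a well-defined holomorphic function on $\cT$ outside a proper analytic subset. The real Jacobian of $p\mapsto y$ is $|n_1\wedge n_2|^2/|q|^2$, up to a bounded factor. For a ball $B\subset\cT$, the coarea formula and \eqref{fnorm} give
\[
\int_B|h|^2\le C\int_{\hat Y}\frac{|f|^2}{|n_1\wedge n_2|^2}\,\mathrm{vol}(B\cap N_y^\perp)\,dy\le C_B\|s\|^2 .
\]
So $h$ extends holomorphically to $\cT$, and $hq=f$ holds by continuity. The mean value inequality gives \eqref{est} at $o=(0,1)$, with a constant independent of $J$ and $s$.

The construction of $h$ from $(J,s)$ is equivariant under $\mathrm{Spin}_\circ(1,7)$. The similarity $x\mapsto(x-a)/t$ takes $(a,t)$ to $(0,1)$. By \cite[Section 7]{BSV}, it takes $(\xi,\,x\cdot\xi)$ to $(t^{1/2}\xi,\,t^{-1/2}(x-a)\cdot\xi)$. So it transforms $s$ into a section whose squared norm is the integral in \eqref{est}, and the general case follows.
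\end{proof}

\subsection{Proof of Proposition \ref{lines}}
Let $B$ be a coordinate ball in $\hat Y$ on which $f\ne0$. By Lemma \ref{nosphere}, every sphere $\Sigma_{N_y}$ meets $K$. So the set $(\pi\circ\iota)^{-1}(K)$ covers $B$ under the bundle projection. Its part outside the critical set of $\pi\circ\iota$ is $\HH^3$-null. By Proposition \ref{cont}, the critical set is a countable union of connected real analytic submanifolds of dimension at most $4$.

One of these submanifolds therefore has generic rank $4$ over $B$, and meets $(\pi\circ\iota)^{-1}(K)$ in a set of positive $\HH^4$-measure. Since $\HH^3(K)=0$, the rank of $\pi\circ\iota$ on it is at most $2$. After shrinking $B$, we obtain a real analytic map $k:B\to S^6$ of constant rank at most $2$, with
\[
k(y)\in\Sigma_{N_y},\qquad q_y(k(y))=0 .
\]

\emph{Case 1: the rank is $2$.} The image of $k$ contains a smooth compact $2$-disc $K_0\subset\rr^6$. Let $k=k(y)\in K_0$, and let $k'$ be another point of $\Sigma_{N_y}$. With suitable null representatives, $o(\tau)=e^\tau k+e^{-\tau}k'$ is a geodesic in $H^7\cap N_y^\perp$ that ends at $k$. The quadratic form $q_y$ vanishes at $k$, so $q_y(o(\tau))$ stays bounded as $\tau\to\infty$. By Lemma \ref{tube}, $|h(o(\tau))|$ stays away from zero.

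In the half-space, this geodesic satisfies $|a-k|\le t$ near its endpoint $k$. So \eqref{est} gives
\[
\liminf_{t\to0}\int_{\rr^6}\kappa_t(x,k)\,d\mu(x)>0,\qquad
\kappa_t(x,k)=\frac{t^2(1+|x|^2)^2}{(t^2+|x-k|^2)^2},
\]
for every $k\in K_0$. However, $\int_{K_0}\kappa_t(x,k)\,d\HH^2(k)$ is bounded uniformly in $x$ and $t\le1$, and it tends to zero as $t\to0$ when $x\notin K_0$. Since $\mu(K_0)=0$, the double integral tends to zero by dominated convergence. This contradicts Fatou's lemma.

\emph{Case 2: the rank is at most $1$.} Some value $k$ is then taken on a set of real dimension at least $3$. So the holomorphic equations $\langle n_j(y),k\rangle=0$ hold on all of $B$, and $A_k=0$. Put $L_y=N_y+\cc k$, and represent $k$ by a future null vector.

If $p\in N_y^\perp$ and $\langle p,k\rangle=-1$, then $p+ck\in\cT$ for large real $c$. By Lemma \ref{tube}, $A_p=A_{p+ck}$ is invertible. Fix such a $p$. The same conclusion holds for $p+v$ whenever $v\in L_y^\perp$, so all the $A_p^{-1}A_v$ are nilpotent. A linear space of nilpotent $2\times2$ matrices has dimension at most one. Note that the forms $A_v$ are the components of the derivative of $y\mapsto L_y$.

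If they vanish identically, then $L$ is constant, and $B$ is open in the projective plane of all $N\subset L$. Otherwise, after shrinking $B$, they are the multiples of one form of rank one. Let $w\in T_yB$ and $n\in N_y$ span its two kernels, holomorphically in $y$. Nilpotency says that $A_p(w,n)=0$ as well, so $\partial_wn\in N_y$. Now $L$ is constant along the integral curves of $w$, so it depends on a single variable. The kernel of its derivative $L\to V/L$ is $\Span(k,n)$, which is therefore also constant along these curves. Hence
\[
\partial_wn\in N_y\cap\Span(k,n)=\cc n .
\]

In both situations, $B$ is covered by open pieces of pencils $\{N:n\in N\subset L\}$. The lines of such a pencil sweep out an algebraic surface. So an open subset of $X$ is covered by algebraic surfaces, which is again a contradiction. \qed

\section{The classification}\label{sfinal}

\begin{proof}[Proof of Theorem \ref{main}]
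If $J$ is not a generalized warped product, then Propositions \ref{lines} and \ref{surf} show that $X$ lies in an algebraic threefold. Corollary \ref{alg} gives (ii) or (iii).

For the converse, a holomorphic family of planes $\Pi_\lambda$ gives a smooth section of $\pi$ with complex image, and so an OCS, away from the base locus and the points $\sigma(\lambda)$. The map $\sigma$ is real analytic, and $S_\lambda$ approaches the base locus as $\lambda$ leaves every compact set. The omitted set is therefore closed and of dimension at most $2$.

Let $G$ be a threefold as in (ii) or (iii). It is the graph of an OCS outside the real algebraic set $K'$ of points over which it has a positive-dimensional fiber \cite[Section 8]{BSV}. Let $\tilde G$ be $G$, with the vertex blown up in case (iii). This is a simply connected manifold. The preimage of $K'$ in $\tilde G$ has real dimension at least $\dim K'+2$ and at most $5$, so $\dim K'\le3$. If equality held, the preimage would carry a non-zero $5$-cycle modulo $2$ \cite{BH}, and would therefore separate $\tilde G$. But its complement is homeomorphic to the connected set $S^6\setminus K'$. Hence $\dim K'\le2$.

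Finally, $S^6\setminus S^3$ is conformally equivalent to $S^2\times H^4$. Any OCS on the unit ball of $\rr^4$ gives a product OCS on this space, for which all the round spheres $S^2\times\{y\}$ are complex curves. Suppose that it belonged to the list. It would then extend to the complement of a closed set $K'$ of dimension at most $2$. Some sphere $S^2\times\{y\}$ would miss $K'$, contradicting Lemma \ref{nosphere}.
\end{proof}

\subsection{Final remarks}
For finite $K$, Theorem \ref{main} gives back the warped products of \cite{BSV}. If $\oX$ is algebraic, this is \cite[Theorem 1.6]{BSV}. If it is not, then $J$ is parabolic or hyperbolic. It is discontinuous at every $\sigma(\lambda)$, so the finiteness of $K$ forces the parabolic case with $\sigma\equiv\infty$.

The structures on $S^2\times H^4$ depend on an arbitrary holomorphic function of two variables, whereas those of Theorem \ref{main} depend on functions of one. Theorem \ref{polar} still applies to them, and to every singular set in $S^6$ with $\HH^4(K)<\infty$. We have not classified the structures in that larger range, nor those in higher dimensions.

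\end{document}
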